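\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ex}{ex}
\newcommand{\reg}{\mathcal O}
\newcommand{\IP}{\mathbb P}
\newcommand{\IC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\Fl}{\mathrm{Fl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Stability of Tautological Sheaves on Spaces of Linear Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a torsion-free sheaf on a complex projective variety $X\subset\IP^N$. We show that, for large $m$, the tautological bundle with fibres $H^0(E(m)|_D)$ on the space of hyperplane sections $D\subset X$ is slope stable if and only if $E$ is Gieseker stable. More generally, we give an exact criterion for linear sections of every codimension. As the codimension grows, it passes from Gieseker stability to slope stability of $E$. For line bundles on projective space and sections of positive dimension, we prove stability in the optimal range of degrees.
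\end{abstract}

\maketitle

\section*{Introduction}

A family of subschemes $D$ of a projective variety $X$ turns a sheaf $E$ on $X$ into a \textit{tautological sheaf} on the base of the family, with general fibre $H^0(E|_D)$. The classical example is the family of divisors of degree $n$ on a curve $C$, which gives the bundles $E^{[n]}$ on the symmetric product $C^{(n)}$. For a linear system of divisors on a variety of any dimension, one obtains Steiner bundles on a projective space. These were used by Lazarsfeld and Sheridan \cite{LS} to prove Torelli theorems. For hypersurfaces in projective space, they were studied by Marigliano \cite{Mar} under the name of Verlinde bundles.

A basic question is how the stability of a tautological sheaf is related to that of $E$. Much is known for families of finite subschemes. For line bundles on $\IP^1$, one gets the Schwarzenberger bundles, which are stable by \cite{AO,BS}. Krug \cite{Krug} proved that $E^{[n]}$ is stable, for the natural polarisation of $C^{(n)}$, if $E$ is stable and $\mu(E)\notin[-1,n-1]$. Stapleton \cite{Sta} treated Hilbert schemes of points on surfaces. The proofs in \cite{Krug,Sta} use that the general fibre is a direct sum of fibres of $E$, permuted by monodromy. For subschemes of positive dimension there is no such decomposition, and the rank of the tautological sheaf is unbounded under twisting $E$. We know of no earlier stability criterion in this case. The results of \cite{Hui,CHS} on Steiner bundles concern general matrices of linear forms, while the matrices that occur here are very special.

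In this paper, we answer the question for large twists and linear sections of any dimension. Let $X\subset \IP^N$ be a non-degenerate projective variety of dimension $d\ge1$, possibly singular, and let $V$ be the space of linear forms on $\IP^N$. For $1\le c\le d$, the Grassmannian $G_c=\Gr(c,V)$ parametrises the sections of $X$ by linear spaces of codimension $c$. We write $T^c_m(E)$ for the tautological sheaf on $G_c$ associated to $E(m)$. Let $P_E$ be the Hilbert polynomial of $E$. We call a torsion-free sheaf \textit{$c$-(semi-)stable} if it is (semi-)stable with respect to $P_E/\rank E$, taken modulo polynomials of degree less than $c-1$. Thus $1$-stability is Gieseker stability, and $d$-stability is slope stability.

\begin{theorem}\label{thm:main}
For every bounded family of torsion-free sheaves on $X$, there is an $m_0$ such that the following holds for every $E$ in the family, every $m\ge m_0$, and every $1\le c\le d$.
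\begin{enumerate}
\item The sheaf $T^c_m(E)$ is slope semi-stable if and only if $E$ is $c$-semi-stable.
\item The sheaf $T^c_m(E)$ is slope stable if and only if $E$ is $c$-stable.
\end{enumerate}
\end{theorem}

For $c=1$ and large $m$, the tautological sheaf is the vector bundle on $G_1\cong\IP^N$ given by
\[
0\to H^0(E(m-1))\otimes\reg(-1)\to H^0(E(m))\otimes \reg\to T^1_m(E)\to 0\,.
\]
In this case, the theorem reads as follows:

\emph{Gieseker stability of a sheaf is the same as slope stability of the tautological bundles of its large twists on the space of hyperplane sections.}

\begin{cor}\label{cor:main}
Let $E$ be a torsion-free sheaf on $X$, and let $m$ be large.
\begin{enumerate}
\item The functor $T^1_m$ takes the Harder--Narasimhan filtration of $E$ for Gieseker stability to the Harder--Narasimhan filtration of $T^1_m(E)$ for slope stability.
\item The sheaf $E$ is Gieseker polystable if and only if $T^1_m(E)$ has a Hermitian--Einstein metric.
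\end{enumerate}
\end{cor}

Neither $X$ nor $E$ has to be smooth for this. Other results of a similar kind relate Gieseker stability to the stability of Kronecker modules \cite{AK} and to balanced metrics \cite{Wang}. There are also stability results for syzygy bundles of large twists; see \cite{ELM,Rek,Syz}.

Our proof does not give an explicit value of $m_0$. For line bundles on projective space, however, we obtain the optimal range. The case $c=1$ of the next theorem settles the stability of the bundles of \cite{Mar}.

\begin{theorem}\label{thm:proj}
Let $1\le c<d$ and $m\ge n\ge 1$. The tautological sheaf of $\reg_{\IP^d}(m)$ on the Grassmannian of $c$-dimensional spaces of forms of degree $n$ on $\IP^d$ is slope stable.
\end{theorem}

The main tool is an exact sequence on a flag variety which relates $T^c_m(E)$ to $T^{c+1}_m(E)$; see Proposition \ref{prop:ses}. It expresses the degree of an arbitrary subsheaf of $T^c_m(E)$ in two ways, and a weighted average of the two gives an asymptotically sharp bound. By descending induction on $c$, we deduce that a subsheaf which nearly attains this bound is close to $T^c_m(F)$ for a subsheaf $F\subset E$. We then show that a maximally destabilising subsheaf is exactly of this form.

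Section \ref{sec:prelim} contains the definitions, the tools for estimating degrees, and the exact sequence. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The induction starts in Section \ref{subsec:finite} with finite sections and continues in Section \ref{subsec:step} with sections of positive dimension. In Section \ref{sec:proj}, we prove Theorem \ref{thm:proj}.

\subsection*{Conventions}
Varieties are integral and defined over $\IC$. A general point is a point of a dense open subset, which may depend on all data chosen before. Subscripts by points denote fibres. For subsheaves $A,B$ of a coherent sheaf on a variety, we set
\[\dist(A,B):=\rank(A+B)-\rank(A\cap B)\,.\]
We write $\delta:=\deg X$, and $\Delta P(m):=P(m)-P(m-1)$ for a polynomial $P$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The notions of stability}
For a coherent sheaf $A$ on a Grassmannian, $\deg A$ is the integer with $\det A\cong\reg(\deg A)$, and $\mu(A)=\deg A/\rank A$. A torsion-free sheaf $T$ is \textit{slope stable} if $\mu(A)<\mu(T)$ for all $A\subset T$ with $0<\rank A<\rank T$.

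For a torsion-free sheaf $E\neq 0$ on $X$, we set $p_E=P_E/\rank E$. We call $E$ \textit{$c$-stable} if every saturated subsheaf $0\ne F\subsetneq E$ satisfies
\[
\Delta^{c-1}p_F(m)<\Delta^{c-1}p_E(m)\quad\text{for $m\gg0$.}
\]
In both cases, semi-stability is defined by allowing equality. We normalise the slope $\nu(E)$ by
\[
p_E(m)=\delta\binom{m+\nu(E)+d}{d}+(\text{terms of degree at most $d-2$})\,.
\]
Then $d$-stability is stability with respect to $\nu$, and every $c$-semi-stable sheaf is slope semi-stable.

We use three standard properties of a bounded family of torsion-free sheaves $E$; see \cite[Sect.\ 1.7]{HL}. First, there are only finitely many Hilbert polynomials, and the regularity is bounded. Second, by Grothendieck's lemma \cite[Lem.\ 1.7.9]{HL}, the saturated subsheaves $F\subset E$ with $\nu(F)\ge\nu(E)$ and their quotients $E/F$ form bounded families. Third, by Noetherian induction on a parameter space, there is a $t\ge 0$ such that every member has an embedding
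\begin{equation}\label{eq:embed}
E\hookrightarrow \reg_X(t)^{\oplus \rank E}\,.
\end{equation}

If $E$ is slope semi-stable, let $\cS(E)$ be the set consisting of $0$ and all saturated subsheaves $F\subset E$ with $\nu(F)=\nu(E)$. Let $F,F'\in\cS(E)$. Since $\rank\cdot\,\nu$ is additive, $F\cap F'$ and the saturation of $F+F'$ belong to $\cS(E)$, and $F+F'$ is saturated in codimension one.

\begin{lemma}\label{lem:fibre}
Let $E$ be slope semi-stable. There is a dense open subset $X^\circ\subset X$ on which $E$ is locally free and every $F\in \cS(E)$ is a subbundle. Moreover, two members of $\cS(E)$ which have the same fibre at one point of $X^\circ$ are equal.
\end{lemma}
\begin{proof}
Choose a filtration $0=E_0\subset\dots\subset E_k=E$ by members of $\cS(E)$ with slope stable factors. Let $X^\circ$ be the set of smooth points at which all factors are locally free. For $F\in\cS(E)$, we show by induction that $F_j=F\cap E_j$ is a subbundle on $X^\circ$. If $F_j\neq F_{j-1}$, then $F_j/F_{j-1}\to E_j/E_{j-1}$ is an isomorphism in codimension one. Its inverse extends to a morphism of vector bundles $E_j/E_{j-1}\to E_j/F_{j-1}$ on $X^\circ$ which splits the projection. The image is a subbundle, and it equals $F_j/F_{j-1}$ because both are saturated.

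Now let $F,F'\in\cS(E)$ have the same fibre at $x\in X^\circ$, and let $F''$ be the saturation of their sum. The morphism $F/(F\cap F')\to F''/F'$ of vector bundles on $X^\circ$ is an isomorphism in codimension one, hence an isomorphism. As it vanishes at $x$, we get $F\subset F'$. By symmetry, $F=F'$.
\end{proof}

\subsection{Tautological sheaves and their slopes}
For $W\subset V$, let $X_W\subset X$ be the subscheme cut out by $W$. For $x\in X$, let $V_x\subset V$ be the hyperplane of forms vanishing at $x$. The incidence variety
\[
I_c=\{(W,x)\mid W\subset V_x\}\subset G_c\times X
\]
has projections $p\colon I_c\to G_c$ and $q\colon I_c\to X$. The first is surjective, and the second is a Grassmann bundle. We define
\[
T^c_m(E):=p_*q^*(E(m))\,.
\]
The fibre at a general point $W$ is $H^0(E(m)|_{X_W})$. The functor $T^c_m$ is left exact and preserves torsion-freeness. In particular, for torsion-free $E$, multiplication by a non-zero form $l\in V$ is an injection $T^c_m(E)\to T^c_{m+1}(E)$.

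From now on, $e:=d-c$ denotes the dimension of a general $X_W$. Let $\cW\subset V\otimes\reg$ be the universal subbundle. The Koszul complex of $\cW\boxtimes\reg_X(-1)\to\reg$ resolves $\reg_{I_c}$. It stays exact after tensoring with $E$, since $I_c$ is flat over $X$. For large $m$, we obtain $R^jp_*q^*(E(m))=0$ for $j>0$, and a resolution
\begin{equation}\label{eq:koszul}
0\to H^0(E(m-c))\otimes{\textstyle\bigwedge^c}\cW\to\dots\to H^0(E(m-1))\otimes\cW\to H^0(E(m))\otimes\reg\to T^c_m(E)\to0\,.
\end{equation}
For $c=1$ and torsion-free $E$, the first map is injective on all fibres, so that $T^1_m(E)$ is locally free. In general, \eqref{eq:koszul} shows that $T^c_m(E)$ has rank $\Delta^cP_E(m)$ and degree $\Delta^{c-1}P_E(m-1)$. Hence, uniformly in bounded families,
\begin{equation}\label{eq:slope}
\rank T^c_m(E)=\delta\rank(E)\frac{m^e}{e!}+O(m^{e-1})\quad,\quad \mu(T^c_m(E))=\frac{m+\nu(E)}{e+1}+O(m^{-1})\,.
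\end{equation}

\begin{lemma}\label{lem:compare}
Let $E$ and $F$ vary in a bounded family of non-zero torsion-free sheaves. For large $m$, the sign of $\mu(T^c_m(F))-\mu(T^c_m(E))$ is the eventual sign of $\Delta^{c-1}p_F-\Delta^{c-1}p_E$.
\end{lemma}
\begin{proof}
With $Q_E=\Delta^{c-1}p_E$, we have $1+\mu(T^c_m(E))^{-1}=Q_E(m)/Q_E(m-1)$. The sign in question is therefore that of $R(m-1)-R(m)$, where $R=Q_F/Q_E$. This rational function tends to $1$. So it is eventually decreasing, constant, or increasing according to whether it is eventually greater than, equal to, or less than $1$. Only finitely many functions $R$ occur.
\end{proof}

\subsection{Estimating degrees by restriction}
We call a subsheaf $A\subset T$ \textit{regular} at a point if $T$ and $T/A$ are locally free there.

\begin{lemma}\label{lem:restrict}
Let $\iota\colon Y'\to Y$ be a morphism of smooth varieties, and let $A\subset T$ be coherent sheaves on $Y$. Assume that $T$ is locally free along $\iota(Y')$ and that $A$ is regular at some point of $\iota(Y')$. Let $A_{Y'}\subset\iota^*T$ be the saturation of the image of $\iota^*A$. Then $\iota^*\det A$ embeds into $\det A_{Y'}$.
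\end{lemma}
\begin{proof}
We may assume that $T$ is locally free. Let $s=\rank A$. The morphism $\det A\to\bigwedge^sT$ does not vanish at regular points, so its pull-back is non-zero. Generically, this pull-back has its image in $\det A_{Y'}$, which is a saturated subsheaf of $\bigwedge^s\iota^*T$.
\end{proof}

Note that $A_{Y'}$ has the same fibres as $A$ over regular points.

\begin{lemma}\label{lem:line}
Let $A\subset T$ be coherent sheaves on a Grassmannian. Let $\ell$ be a line along which $T$ is locally free, with $T|_\ell\cong\bigoplus_{j\ge0}\reg(j)^{\oplus k_j}$, and let $A$ be regular at $W\in\ell$. Let $T^{\ge j}\subset T|_\ell$ be the sum of the summands of degree at least $j$. Then
\[
\deg A\le\sum_{j\ge1}\dim\bigl(A_W\cap T^{\ge j}_W\bigr)\,,
\]
with equality for $A=T$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:restrict}, $\deg A\le\deg A_\ell$. The $j$-th factor of the filtration $A_\ell\cap T^{\ge j}$ embeds into $\reg(j)^{\oplus k_j}$. Hence $\deg A_\ell\le\sum_{j\ge1}\rank(A_\ell\cap T^{\ge j})$, and we conclude by semi-continuity.
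\end{proof}

\subsection{Leading terms along a general hyperplane}
Let $M$ be a graded $\Sym V$-module with finite-dimensional pieces and $M_i=0$ for $i\ll0$. Fix a subspace $U\subset M_m$. For $g\in V$ and $i\le m$, we set
\[
K_i(g)=\{v\in M_i\mid g^{m-i}v\in U\}\,,
\]
and we write $L_i(g)$ for its image in $(M/gM)_i$. If $g$ is a non-zero-divisor on $M$, the filtration $U^j=U\cap g^jM_{m-j}$ has the factors $U^j/U^{j+1}\cong L_{m-j}(g)$. The next lemma is a form of the classical argument of differentiating in the parameter direction; compare \cite{EKL}.

\begin{lemma}\label{lem:diff}
For general $g\in V$, we have $V\cdot L_i(g)\subset L_{i+1}(g)$ for all $i<m$.
\end{lemma}
\begin{proof}
The spaces $K_i(g)$ form vector bundles over a dense open subset of $V$. For $g$ in this subset and $l\in V$, every $v\in K_i(g)$ extends to a local section $v(\tau)\in K_i(g+\tau l)$. Set $j=m-i$. Differentiating $(g+\tau l)^jv(\tau)\in U$ at $\tau=0$ gives $jlv+gv'(0)\in K_{i+1}(g)$. Modulo $g$, this element is $jlv$.
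\end{proof}

\subsection{Pull-back to the flag variety}\label{subsec:flag}
Let $c<d$, and let $E$ be torsion-free. Let $\Fl$ be the variety of flags $W\subset W'\subset V$ of dimensions $c$ and $c+1$, with projections $\alpha\colon\Fl\to G_c$ and $\beta\colon \Fl\to G_{c+1}$. Its Picard group is freely generated by the classes $h$ of $\alpha^*\reg(1)$ and $h'$ of $\beta^*\reg(1)$. The line bundle $\cL$ with fibres $W'/W$ has class $h-h'$.

\begin{prop}\label{prop:ses}
For every integer $i$, there is an exact sequence, functorial in $E$,
\[
0\to\alpha^*T^c_{i-1}(E)\otimes\cL\to\alpha^*T^c_i(E)\to\beta^*T^{c+1}_i(E)\,.
\]
At a general point $(W,W+\IC g)$, the maps are multiplication by $g$ and restriction of sections.
\end{prop}
\begin{proof}
Inside $\Fl\times_{G_c}I_c$, the subvariety $\Fl\times_{G_{c+1}}I_{c+1}$ is the divisor of zeros of $\cL\boxtimes\reg_X(-1)\to\reg$. Both varieties are flat over $X$, so the structure sequence of this divisor stays exact after tensoring with $E(i)$. We push it forward to $\Fl$ and apply flat base change along $\alpha$ and $\beta$.
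\end{proof}

By Bertini's theorem, a general $X_W$ is integral of positive dimension. So \eqref{eq:embed} gives $T^c_i(E)=0$ for $i<-t$, and the subsheaves $\alpha^*T^c_{m-j}(E)\otimes\cL^j$ form a finite filtration of $\alpha^*T^c_m(E)$. Let $A\subset T^c_m(E)$ be a subsheaf of rank $s$. The induced filtration of $\alpha^*A$ has factors $N_i\otimes\cL^{m-i}$, where
\[
N_i\subset\beta^*T^{c+1}_i(E)\quad\text{for $-t\le i\le m$.}
\]
We define integers $s_i,a_i,b_i$, and $w(A)$ by
\[
s_i=\rank N_i\quad,\quad c_1(N_i)=b_ih'-a_ih\quad,\quad w(A)=\sum_i(m-i)s_i\,.
\]
Then $s=\sum s_i$ and $\deg(A)h=\sum_i(b_ih'-a_ih)+w(A)(h-h')$. Comparing coefficients gives two expressions for the degree:
\begin{equation}\label{eq:two}
\deg A=w(A)-\sum_ia_i=\sum_i(b_i-a_i)\,.
\end{equation}

\begin{lemma}\label{lem:factors}
\begin{enumerate}
\item\label{fi} At the generic point of $\Fl$, we have $V\cdot N_i\subset N_{i+1}$ for $i<m$. In particular, $s_i\le s_{i+1}$.
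\item\label{fii} We have $a_i\ge0$, and there is a subsheaf $B_i\subset T^{c+1}_i(E)$ of rank $s_i$ with
\[
\deg B_i\ge b_i-a_i\quad,\quad\dist(N_i,\beta^*B_i)\le2a_i\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For general $W$, take $M=\bigoplus_iH^0(E(i)|_{X_W})$ and $U=A_W$. For general $g$, the fibre of $N_i$ at $(W,W+\IC g)$ is $L_i(g)$. Thus \ref{fi} follows from Lemma \ref{lem:diff}.

For \ref{fii}, choose a general hyperplane $V_0\subset V$. Let $G^\circ\subset G_{c+1}$ be the set of those $W'\not\subset V_0$ at which $T^{c+1}_i(E)$ is locally free. Its complement has codimension at least two. The section
\[\iota\colon G^\circ\to\Fl\quad,\quad W'\mapsto(W'\cap V_0,W')\]
of $\beta$ meets the regular locus of $N_i$. Moreover, $\iota^*\cL\cong (V/V_0)\otimes\reg$, which gives $\iota^*h=\iota^*h'$. Let $B_i$ be the saturated extension of $(N_i)_{G^\circ}$ to $G_{c+1}$. Then $\deg B_i\ge b_i-a_i$ by Lemma \ref{lem:restrict}.

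Let $(W,W')$ be general. We join it to $\iota(W')$ by a line $\ell$ in $\beta^{-1}(W')\cong\IP^c$. By Lemma \ref{lem:restrict}, $(N_i)_\ell$ is a subbundle of degree at least $-a_i$ of a trivial bundle. Hence $a_i\ge0$, and all but at most $a_i$ summands of $(N_i)_\ell$ are trivial. The trivial summands span a constant subspace. So the fibres of $N_i$ at the two points have a common subspace of codimension at most $a_i$. The fibre at $\iota(W')$ is that of $B_i$ at $W'$, and the assertion follows.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Subsheaves of almost maximal slope}
In view of \eqref{eq:slope}, we define the \textit{excess} of a non-zero subsheaf $A\subset T^c_m(E)$ by
\[
\ex(A):=\mu(A)-\frac{m+\nu(E)}{e+1}\,.
\]
A \textit{test sequence} is a sequence of triples $(E,m,A)$ in which $E$ stays in a bounded family of slope semi-stable sheaves, $m$ tends to infinity, and $0\neq A\subset T^c_m(E)$. We suppress the index of the sequence. All limits and Landau symbols refer to it.

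\begin{prop}\label{prop:approx}
Every test sequence has the following properties.
\begin{enumerate}
\item\label{ai} We have $\limsup\ex(A)\le0$.
\item\label{aii} If $\ex(A)\to0$, there are non-zero sheaves $F\in\cS(E)$ with $\dist(A,T^c_m(F))=o(m^e)$.
\end{enumerate}
\end{prop}

We prove this by induction on $e$ in the next two subsections. As the statement concerns all test sequences, we are free to pass to subsequences. We write $r=\rank E$, $\nu=\nu(E)$, and $s=\rank A$.

\subsection{The case of finite sections}\label{subsec:finite}
Let $c=d$ and $T=T^d_m(E)$. Since $s\le\delta r$, the numbers $\ex(A)$ have bounded denominators. It is therefore enough to show that, for large $m$, we have $\ex(A)\le0$, and that equality forces $\dist(A,T^d_m(F))=0$ for some $F\in\cS(E)$.

Let $\cG\subset q^*E$ be the saturation of the image of $p^*A\otimes q^*\reg(-m)\to q^*E$, and let $\rho=\rank\cG$. For general $W$, the scheme $X_W$ consists of $\delta$ reduced points, each giving a general point of the irreducible variety $I_d$. After trivialising $\reg(1)$ at these points, we have
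\begin{equation}\label{eq:blocks}
A_W\subset\bigoplus_{x\in X_W}\cG_{(W,x)}\subset\bigoplus_{x\in X_W}E_x=T_W\,,
\end{equation}
and $A_W$ surjects onto each $\cG_{(W,x)}$. In particular, $s\le\delta\rho$.

\smallskip
\textit{First case: $s<\delta\rho$.} Then $\delta\ge2$. As in \cite{Krug}, we restrict to a curve along which the points of $X_W$ play different roles. Let $W$ be general, and write $W=W_0+\IC f$ with a general hyperplane $W_0\subset W$. Then $C=X_{W_0}$ is an integral curve, smooth along $X_W$, and \eqref{eq:embed} stays injective on $C$. Fix $x\in X_W$, and choose $g\in V$ vanishing at $x$ but at no other point of $X_W$. Let $\ell\subset G_d$ be the line of subspaces between $W_0$ and $W+\IC g$.

The base locus of the pencil $\langle f,g\rangle$ on $C$ is the reduced point $x$. So the pencil defines a finite morphism $\varphi\colon C\to\ell$ of degree $\delta-1$, and $p^{-1}(\ell)$ is the union of $\ell\times\{x\}$ and the graph of $\varphi$. The morphism $p$ is finite near $\ell$, and all fibres of $T$ along $\ell$ have dimension $\delta r$. Thus $T$ is locally free along $\ell$, and there is an exact sequence
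\[
0\to\varphi_*\bigl(E(m)|_C(-x)\bigr)\to T|_\ell\to E_x\otimes\reg_\ell\to0\,.
\]
A summand $\reg(j)$ of the first term gives, by \eqref{eq:embed}, a non-zero morphism $\varphi^*\reg(j)\to\reg_C(m+t)$. Hence $j(\delta-1)\le(m+t)\delta$. The image of $A_\ell$ in the last term has rank at least $\rho$ and degree at most zero. Using Lemma \ref{lem:restrict} and $\delta\rho\ge s+1$, we get
\[
\deg A\le(s-\rho)\frac{\delta}{\delta-1}(m+t)\le\Bigl(s-\frac1{\delta-1}\Bigr)(m+t)\,.
\]
As $s$ is bounded, this gives $\ex(A)<0$ for large $m$.

\smallskip
\textit{Second case: $s=\delta\rho$.} Now the first inclusion in \eqref{eq:blocks} is an equality. A general subspace $Z\subset V$ of dimension $d+1$ defines a finite projection
\[\pi\colon X\to\Gr(d,Z)\cong\IP^d\quad,\quad x\mapsto Z\cap V_x\,.\]
The morphism $p$ is finite near $\Gr(d,Z)$, and $T$ restricts to $(\pi_*E)(m)$. Let $F_Z\subset E$ be the saturated subsheaf with general fibre $\cG_{(\pi(x),x)}$. The sheaf $\pi_*F_Z$ is saturated in $\pi_*E$, and it has rank $s$ and slope $\nu(F_Z)$. We apply Lemma \ref{lem:restrict} to the open subset of $\IP^d$ where $\pi_*E$ is locally free, whose complement has codimension at least two. This gives
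\[
\deg A\le s(m+\nu(F_Z))\le s(m+\nu)\,.
\]
Hence $\ex(A)\le0$.

Suppose that equality holds. Then $F_Z\in\cS(E)$ for general $Z$. We claim that $F_Z$ is independent of $Z$, which is trivial if $Z=V$. Otherwise, let $(Z,Z')$ be a general pair such that $W=Z\cap Z'$ has dimension $d$, and let $x\in X_W$. Then $x\in X^\circ$, and $\cG$ is regular at $(W,x)$. So $F_Z$ and $F_{Z'}$ both have the fibre $\cG_{(W,x)}$ at $x$, and Lemma \ref{lem:fibre} gives $F_Z=F_{Z'}$. Two general subspaces of dimension $d+1$ are joined by a chain of such pairs, obtained by exchanging the vectors of general bases one at a time. This proves the claim. For $F=F_Z$, we get $\cG=q^*F$, and hence $\dist(A,T^d_m(F))=0$.

\subsection{The case of sections of positive dimension}\label{subsec:step}
Let $e\ge1$, and assume Proposition \ref{prop:approx} for $c+1$. We use the notation of Section \ref{subsec:flag}, and we abbreviate $T'_i(F)=\beta^*T^{c+1}_i(F)$. Set $x_i=\ex(B_i)$ if $s_i>0$, and $x_i=0$ otherwise. By \eqref{eq:two} and Lemma \ref{lem:factors},
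\[
\deg A=\sum_i(m-i)s_i-\sum_ia_i\quad,\quad e\deg A\le\sum_i(i+\nu)s_i+e\sum_is_ix_i\,.
\]
When we add these, the terms $is_i$ cancel, and we obtain
\[
(e+1)s\ex(A)+\sum_ia_i\le e\sum_is_ix_i\,.
\]
Write $x_i=x_i^+-x_i^-$ for the decomposition into positive and negative part. Given $\varepsilon>0$, the induction hypothesis provides a constant $m_1$ such that all non-zero subsheaves of $T^{c+1}_i(E)$ with $i\ge m_1$ have excess at most $\varepsilon$. For $i<m_1$, the $x_i$ are bounded above, since $B_i$ embeds into $T^{c+1}_{m_1}(E)$. As the $s_i$ are non-decreasing, $\sum_{i<m_1}s_i=O(s/m)$. Thus $\sum s_ix_i^+=o(s)$, and
\begin{equation}\label{eq:master}
(e+1)s\ex(A)+\sum_ia_i+e\sum_is_ix_i^-\le o(s)\,.
\end{equation}
This proves part \ref{ai}.

For part \ref{aii}, let $\ex(A)\to0$. Then \eqref{eq:master} gives
\begin{equation}\label{eq:small}
\sum_i\bigl(a_i+s_i|x_i|\bigr)=o(s)\,.
\end{equation}
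By \eqref{eq:two}, it follows that $w(A)=sm/(e+1)+O(s)$, which means
\begin{equation}\label{eq:mean}
\sum_i\Bigl(i-\frac{em}{e+1}\Bigr)s_i=O(s)\,.
\end{equation}
Note that $s=O(m^e)$. With $\kappa=\delta/(e-1)!$, we have, uniformly in $F\in\cS(E)$,
\begin{equation}\label{eq:rank}
\rank T'_i(F)=\kappa\rank(F)\,i^{e-1}+O(i^{e-2})\quad\text{as $i\to\infty$.}
\end{equation}
In the following three steps, all sheaves on $\Fl$ are considered at the generic point.

\smallskip
\textit{Step 1: The $N_i$ are approximated by an increasing chain in $\cS(E)$.}
By \eqref{eq:small}, there is a sequence $\gamma\to0$ with the following property. If we call $i$ \textit{good} whenever $s_i>0$ and $a_i+s_i|x_i|\le\gamma s_i$, then
\begin{equation}\label{eq:bad}
\sum_{i\text{ not good}}s_i\le\gamma s\,.
\end{equation}
Any choice of one good index $i\ge\sqrt m$ for each triple gives a test sequence $(E,i,B_i)$ whose excess tends to zero. So the induction hypothesis applies uniformly to these indices. We keep the set of good indices fixed and enlarge $\gamma$, still with $\gamma\to0$. By Lemma \ref{lem:factors}\ref{fii}, we may then assume that $\gamma\ge1/m$ and that, for every good $i\ge\sqrt m$, there is a non-zero $F_i\in\cS(E)$ with
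\begin{equation}\label{eq:close}
\dist(N_i,T'_i(F_i))\le\gamma m^{e-1}\,.
\end{equation}
Set $\theta=\gamma^{1/(2e)}$. Then $\theta\to0$, $\theta m\ge\sqrt m$, and $\gamma=o(\theta^{e-1})$. Let $J$ be the set of good indices $i\ge\theta m$. By \eqref{eq:bad} and the monotonicity of the $s_i$,
\begin{equation}\label{eq:outside}
\sum_{i\notin J}s_i=o(s)\,.
\end{equation}
In particular, $J$ is non-empty for large $m$. Let $i_0$ be its smallest element.

Let $i<j$ be in $J$, and let $0\ne l\in V$. Multiplication by $l^{j-i}$ maps $N_i$ into $N_j$. Since $E/F_j$ is torsion-free, the preimage of $T'_j(F_j)$ under this multiplication is $T'_i(F_j)$. Applying \eqref{eq:close} to $i$ and $j$, we see that $T'_i(F_i\cap F_j)$ has corank at most $2\gamma m^{e-1}$ in $T'_i(F_i)$. If $F_i\not\subset F_j$, this corank is at least $(\kappa-o(1))(\theta m)^{e-1}$ by \eqref{eq:rank}. Hence, for large $m$, we have $F_i\subset F_j$.

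We now define $F_i$ anew for $i\notin J$. We set $F_i=0$ if $i<i_0$. Otherwise, we set $F_i=F_j$ for the largest $j\in J$ below $i$. For $i>i_0$, we have $s_i\ge s_{i_0}\ge(\kappa-o(1))(\theta m)^{e-1}$. So, by \eqref{eq:bad}, only $O(\gamma\theta^{1-e}m)=o(m)$ of these indices lie outside $J$. All the sheaves $T'_i(E)$ with $i\le m$ have rank $O(m^{e-1})$. Together with \eqref{eq:close} and \eqref{eq:outside}, this gives
\begin{equation}\label{eq:chain}
\sum_i\dist(N_i,T'_i(F_i))=o(m^e)\,.
\end{equation}

\smallskip
\textit{Step 2: The chain is essentially constant.}
We may assume that $r$ is constant. For $1\le k\le r$, let $j_k$ be the first index $i$ with $\rank F_i\ge k$, or $j_k=m$ if there is none. We may also assume that $j_k/m$ converges to some $\tau_k\in[0,1]$. We insert \eqref{eq:rank} and \eqref{eq:chain} into \eqref{eq:mean}, divide by $\kappa m^{e+1}$, and pass to the limit. The result is
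\[
0=\sum_{k=1}^r\int_{\tau_k}^1\Bigl(u-\frac e{e+1}\Bigr)u^{e-1}\,du=\frac1{e+1}\sum_{k=1}^r\tau_k^e(1-\tau_k)\,.
\]
Hence every $\tau_k$ is $0$ or $1$. Since $j_1=i_0$, equations \eqref{eq:mean} and \eqref{eq:outside} give $\tau_1\le e/(e+1)$, so that $\tau_1=0$. Therefore, all but $o(m)$ of the $F_i$ are equal to one non-zero sheaf $F\in\cS(E)$, and
\begin{equation}\label{eq:constant}
\sum_i\dist(N_i,T'_i(F))=o(m^e)\,.
\end{equation}
Summing the ranks, we get $s=\rank T^c_m(F)+o(m^e)$.

\smallskip
\textit{Step 3: Passage from the $N_i$ to $A$.}
Let $A'=A\cap T^c_m(F)$, regarded as a subsheaf of $T^c_m(E)$, and let $A''=A/A'\subset T^c_m(E/F)$. It remains to show that $\rank A''=o(m^e)$, and we may assume $F\ne E$. The sheaves $E/F$ form a bounded family of slope semi-stable sheaves of slope $\nu$. So \eqref{eq:master} applies to $B=A'$ and $B=A''$. Together with \eqref{eq:two}, it gives
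\[
(e+1)\deg B-(m+\nu)\rank B+\bigl(w(B)-\deg B\bigr)\le o(m^e)\,,
\]
which is also true if $B=0$. We add the two inequalities and use $\ex(A)\to0$ and $\deg A\le w(A)$. This yields
\begin{equation}\label{eq:wupper}
w(A')+w(A'')\le w(A)+o(m^e)\,.
\end{equation}

Let $U,U',U''$ be the generic fibres of $\alpha^*A,\alpha^*A',\alpha^*A''$, with the filtrations of Section \ref{subsec:flag}. Thus $U^j/U^{j+1}\cong N_{m-j}$ and $w(A)=\sum_{j\ge1}\dim U^j$. Let $\overline U{}^j$ be the image of $U^j$ in $U''$. Since $(U')^j=U'\cap U^j$, we have
\[
\sum_{j\ge0}\dim\overline U{}^j=\rank A''+w(A)-w(A')\,.
\]
By Proposition \ref{prop:ses} for $E/F$, an element of $U^j$ whose class in $N_{m-j}$ lies in $T'_{m-j}(F)$ is mapped to $(U'')^{j+1}$. Hence, for $0\le j\le m+t$,
\[
\dim(U'')^{j+1}\ge\dim\overline U{}^j-\dist(N_{m-j},T'_{m-j}(F))\,.
\]
Summing over $j$ and using \eqref{eq:constant}, we obtain
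\[w(A'')\ge\rank A''+w(A)-w(A')-o(m^e)\,.\]
Now \eqref{eq:wupper} gives $\rank A''=o(m^e)$. This completes the proof of Proposition \ref{prop:approx}.

\subsection{Quotients of small rank}
To remove the error term in Proposition \ref{prop:approx}, we need to know that quotients of small rank have large slope.

\begin{lemma}\label{lem:quot}
Let $e\ge1$. Consider a sequence in which $E$ stays in a bounded family, $m\to\infty$, and $B$ is a quotient of $T^c_m(E)$ with $0<\rank B=o(m^e)$. Then $\mu(B)\ge m/e-o(m)$.
\end{lemma}
\begin{proof}
We may assume that $B$ is torsion-free. Let $Z\subset V$ be general of dimension $d+1$. Then $\Gr(c,Z)$ contains a general line of $G_c$, along which $B$ is locally free. So restriction to $\Gr(c,Z)$ preserves the rank and the degree of $B$.

Choose $m_1$ such that all the sheaves $E$ are $m_1$-regular, and set $u=m-m_1$. The direct image of $E$ under the projection defined by $Z$ is $m_1$-regular too. Hence $H^0(E(m_1))\otimes\Sym^uZ\to H^0(E(m))$ is surjective. By \eqref{eq:koszul}, the restriction of $B$ is a quotient of $H^0(E(m_1))\otimes\Sym^u\cQ$, where $\cQ$ is the universal quotient bundle of rank $e+1$ on $\Gr(c,Z)$. It is therefore filtered by quotients of $\Sym^u\cQ$. The factors of rank zero have non-negative degree. So it suffices to prove the assertion for a sheaf $B=\Sym^u\cQ/A$.

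Let $W\in\Gr(c,Z)$ be general, and let $z_0,\dots,z_e$ be a general basis of $\cQ_W$. Fix a monomial order with $z_0>\dots>z_e$. Let $\Omega$ be the set of exponents $\omega=(\omega_0,\dots,\omega_e)$ of the monomials of degree $u$ outside the initial subspace $\ini(A_W)$. Then $|\Omega|=\rank B$. There is a line through $W$ on which $\cQ\cong\reg(1)\oplus\reg^{\oplus e}$, with the fibre of $\reg(1)$ at $W$ spanned by $z_e$. The dimension of $A_W\cap z_e^j\Sym^{u-j}\cQ_W$ is at most the number of monomials in $\ini(A_W)$ divisible by $z_e^j$. Thus Lemma \ref{lem:line} gives
\[
\deg B\ge\sum_{\omega\in\Omega}\omega_e\,.
\]
In characteristic zero, generic initial subspaces are strongly stable \cite[Thm.\ 15.20 and 15.23]{Eis}. This means that $\Omega$ is closed under replacing a variable by one of larger index. Hence, if $\omega\in\Omega$ and $\omega_j>\omega_e$, exchanging these two entries gives another element of $\Omega$. It follows that $\sum_\Omega\omega_e\ge\sum_\Omega\omega_j$ for every $j$. Moreover, redistributing the factor $z_0^{\omega_0}$ shows that $\binom{\omega_0+e}{e}\le|\Omega|$. So $\omega_0=o(m)$, uniformly on $\Omega$. We conclude that
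\[
e\deg B\ge\sum_{\omega\in\Omega}(u-\omega_0)=(m-o(m))\rank B\,.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Given $E$ and $m$, we set $\Psi(A)=\deg A-\mu(T^c_m(E))\rank A$ for every coherent sheaf $A$ on $G_c$. This function is additive. On subsheaves of $T^c_m(E)$, it is bounded above and takes values in a discrete set, so it attains a maximum.

\begin{prop}\label{prop:exact}
Let $E$ vary in a bounded family of slope semi-stable sheaves, and let $m$ be large. Then every subsheaf $A\subset T^c_m(E)$ which maximises $\Psi$ is equal to $T^c_m(F)$ for some $F\in\cS(E)$.
\end{prop}
\begin{proof}
Otherwise, there is a test sequence of counterexamples. We have $\Psi(A)\ge\Psi(0)=0$. So $\ex(A)\to0$ by \eqref{eq:slope} and Proposition \ref{prop:approx}\ref{ai}. Choose $F$ as in Proposition \ref{prop:approx}\ref{aii}.

The image $A''$ of $A$ in $T^c_m(E/F)$ has rank $o(m^e)$. Suppose that it is non-zero along a subsequence. Proposition \ref{prop:approx} for $E/F$ gives $\limsup\ex(A'')<0$, because a subsequence with excess tending to zero would have rank of order $m^e$. For large $m$, we then get $\Psi(A'')<0$. Thus $\Psi(A\cap T^c_m(F))>\Psi(A)$, which is impossible. Hence $A\subset T^c_m(F)$ for large $m$.

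The quotient $B=T^c_m(F)/A$ is non-zero of rank $o(m^e)$, and $\Psi(B)\le 0$ by maximality. If $\rank B>0$ along a subsequence, then $e\ge1$, and Lemma \ref{lem:quot} and \eqref{eq:slope} give $\Psi(B)>0$. So, for large $m$, the sheaf $B$ is torsion and $T^c_m(F)$ is the saturation of $A$. Here and below, we understand maximising subsheaves to be saturated; this loses nothing, as saturating does not decrease $\Psi$. Thus $B=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $E$ is not $c$-(semi-)stable, a saturated subsheaf $F$ violating the condition has $\nu(F)\ge\nu(E)$. These subsheaves form a bounded family. By Lemma \ref{lem:compare}, the subsheaf $T^c_m(F)$ violates the (semi-)stability of $T^c_m(E)$ for all $m$ beyond a uniform bound.

Conversely, let $E$ be $c$-semi-stable, hence slope semi-stable, and let $m$ be large. Suppose that $T^c_m(E)$ is not stable. Then $\Psi$ attains its maximum at a saturated subsheaf $A$ with $0<\rank A<\rank T^c_m(E)$. By Proposition \ref{prop:exact}, $A=T^c_m(F)$ for a saturated subsheaf $0\neq F\subsetneq E$. Lemma \ref{lem:compare} gives $\Psi(A)\le0$, so that $T^c_m(E)$ is semi-stable. If $E$ is $c$-stable, the lemma gives $\Psi(A)<0$, which contradicts maximality. In this case, $T^c_m(E)$ is therefore stable.
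\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For large $m$, the functor $T^1_m$ takes the Harder--Narasimhan filtration of $E$ to a filtration whose factors are the tautological bundles of the original factors. These are slope semi-stable by Theorem \ref{thm:main}, and their slopes decrease by Lemma \ref{lem:compare}. This proves (i).

By the Kobayashi--Hitchin correspondence \cite{Kob,UY}, a vector bundle on $\IP^N$ has a Hermitian--Einstein metric if and only if it is slope polystable. If $E$ is Gieseker polystable, then $T^1_m(E)$ is slope polystable by Theorem \ref{thm:main} and Lemma \ref{lem:compare}. Conversely, let $T^1_m(E)$ be slope polystable. Then $E$ is Gieseker semi-stable. Let $0\neq F\subsetneq E$ be saturated with $p_F=p_E$. The subbundle $T^1_m(F)$ has the same slope as $T^1_m(E)$, so it has a complement. By Proposition \ref{prop:exact} and Lemma \ref{lem:compare}, the complement is $T^1_m(F')$ for some $F'\in\cS(E)$ with $p_{F'}=p_E$. As $T^1_m(F\cap F')=0$ and $\cS(E)$ is bounded, we have $F\cap F'=0$. So $F\oplus F'\to E$ is an injection of sheaves with the same Hilbert polynomial, hence an isomorphism. Thus every such $F$ is a direct summand, and $E$ is Gieseker polystable.
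\end{proof}

\section{The optimal range on projective space}\label{sec:proj}

In this section, we prove Theorem \ref{thm:proj}. Let $S=\IC[z_0,\dots,z_d]$, and let $T=p_*q^*\reg_{\IP^d}(m)$ on $\Gr(c,S_n)$, where $1\le c<d$. On the open set of those $W$ which are spanned by a regular sequence, $T$ is locally free with fibres $(S/(W))_m$. For $0<m<n$, the sheaf $T$ is trivial of rank greater than one. So the bound $m\ge n$ cannot be lowered to any smaller positive number.

We use the \textit{normalised matching property} of products of chains \cite{HK,Har}. It says the following about a quotient of a polynomial ring by powers of some of the variables. Given a set of monomials of degree $i$, its non-zero multiples of degree $i+1$ make up at least as large a proportion of the monomials of degree $i+1$ as the set itself does in degree $i$.

\begin{lemma}\label{lem:match}
Fix $i\ge0$, and let $R$ be the quotient of $\IC[z_1,\dots,z_d]$ by $c<d$ general forms of degree $n$. Then every subspace $L\subset R_i$ satisfies
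\[
\frac{\dim(R_1\cdot L)}{\dim R_{i+1}}\ge\frac{\dim L}{\dim R_i}\,.
\]
\end{lemma}
\begin{proof}
By semi-continuity and the properness of Grassmannians, the assertion is an open condition on the regular sequence. So it is enough to check it for $z_1^n,\dots,z_c^n$. In this case, $\ini(R_1\cdot L)$ contains $R_1\cdot\ini(L)$, and we apply the normalised matching property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $A\subset T$ with $0<\rank A<\rank T$. Choose a general $W$, and set $M=S/(W)$ and $U=A_W\subset M_m$. Let $z\in S_1$ be general. We apply Lemma \ref{lem:diff} with $S_1$ in place of $V$. For $0\le i\le m$, we set
\[
h_i=\dim(M/zM)_i>0\quad,\quad\lambda_i=\frac{\dim L_i(z)}{h_i}\quad,\quad w_i=\Bigl\lfloor\frac{m-i}n\Bigr\rfloor\,.
\]
Then $\rank T=\sum h_i$ and $\rank A=\sum\lambda_ih_i$. Lemmas \ref{lem:diff} and \ref{lem:match} give $\lambda_0\le\dots\le\lambda_m$. Since $h_0=1$, the number $\lambda_0$ is $0$ or $1$. The assumption on $\rank A$ therefore forces $\lambda_0<\lambda_m$.

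Write $W=W_0+\IC f$ with a hyperplane $W_0\subset W$, and set $g=z^n$. Let $\ell$ be the line of subspaces between $W_0$ and $W+\IC g$. The latter space is spanned by a regular sequence. Hence $T$ is locally free along $\ell$, and $S/(W_0)$ is a free $\IC[f,g]$-module. It follows that
\[
T|_\ell\cong\bigoplus_{j\ge0}(M/gM)_{m-jn}\otimes\reg(j)\quad,\quad T^{\ge j}_W=z^{jn}M_{m-jn}\,.
\]
Lemma \ref{lem:line} gives $\deg T=\sum w_ih_i$ and $\deg A\le\sum w_i\lambda_ih_i$. Thus
\[
\deg A\cdot\rank T-\deg T\cdot\rank A\le\sum_{i<j}h_ih_j(w_i-w_j)(\lambda_i-\lambda_j)\,.
\]
No term of this sum is positive. Since $m\ge n$, we have $w_0>w_m$, so the term with $(i,j)=(0,m)$ is negative. Hence $\mu(A)<\mu(T)$.
\end{proof}

\begin{thebibliography}{ELM13}

\bibitem[AK07]{AK} L.\ \'Alvarez-C\'onsul and A.\ King. A functorial construction of moduli of sheaves. \textit{Invent.\ Math.}\ 168 (2007), 613--666.

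\bibitem[AO94]{AO} V.\ Ancona and G.\ Ottaviani. Stability of special instanton bundles on $\IP^{2n+1}$. \textit{Trans.\ Amer.\ Math.\ Soc.}\ 341 (1994), 677--693.

\bibitem[BS92]{BS} G.\ Bohnhorst and H.\ Spindler. The stability of certain vector bundles on $\IP^n$. In \textit{Complex algebraic varieties}, Lecture Notes in Math.\ 1507, Springer, 1992, 39--50.

\bibitem[CHS22]{CHS} I.\ Coskun, J.\ Huizenga, and G.\ Smith. Stability and cohomology of kernel bundles on projective space. arXiv:2204.10247.

\bibitem[EKL95]{EKL} L.\ Ein, O.\ K\"uchle, and R.\ Lazarsfeld. Local positivity of ample line bundles. \textit{J.\ Differential Geom.}\ 42 (1995), 193--219.

\bibitem[ELM13]{ELM} L.\ Ein, R.\ Lazarsfeld, and Y.\ Mustopa. Stability of syzygy bundles on an algebraic surface. \textit{Math.\ Res.\ Lett.}\ 20 (2013), 73--80.

\bibitem[Eis95]{Eis} D.\ Eisenbud. \textit{Commutative algebra with a view toward algebraic geometry}. Springer, 1995.

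\bibitem[Har74]{Har} L.\ H.\ Harper. The morphology of partially ordered sets. \textit{J.\ Combin.\ Theory Ser.\ A} 17 (1974), 44--58.

\bibitem[HK73]{HK} W.\ N.\ Hsieh and D.\ J.\ Kleitman. Normalized matching in direct products of partial orders. \textit{Stud.\ Appl.\ Math.}\ 52 (1973), 285--289.

\bibitem[Hui11]{Hui} J.\ Huizenga. Restrictions of Steiner bundles and divisors on the Hilbert scheme of points in the plane. arXiv:1102.5580.

\bibitem[HL10]{HL} D.\ Huybrechts and M.\ Lehn. \textit{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem[Kob87]{Kob} S.\ Kobayashi. \textit{Differential geometry of complex vector bundles}. Princeton University Press, 1987.

\bibitem[Kru18]{Krug} A.\ Krug. Stability of tautological bundles on symmetric products of curves. arXiv:1809.06450.

\bibitem[LS22]{LS} R.\ Lazarsfeld and J.\ Sheridan. Torelli theorems for some Steiner bundles. arXiv:2208.13824.

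\bibitem[Mar18]{Mar} O.\ Marigliano. Verlinde bundles of families of hypersurfaces and their jumping lines. arXiv:1804.05710.

\bibitem[Rek24]{Rek} N.\ Rekuski. Stability of kernel sheaves associated to rank one torsion-free sheaves. \textit{Math.\ Z.}\ 307 (2024).

\bibitem[Sta16]{Sta} D.\ Stapleton. Geometry and stability of tautological bundles on Hilbert schemes of points. \textit{Algebra Number Theory} 10 (2016), 1173--1190.

\bibitem[Syz26]{Syz} \textit{Stability of syzygy bundles of Gieseker stable sheaves on surfaces}. Preprint, arXiv:2612.40463.

\bibitem[UY86]{UY} K.\ Uhlenbeck and S.-T.\ Yau. On the existence of Hermitian-Yang-Mills connections in stable vector bundles. \textit{Comm.\ Pure Appl.\ Math.}\ 39 (1986), S257--S293.

\bibitem[Wan02]{Wang} X.\ Wang. Balance point and stability of vector bundles over a projective manifold. \textit{Math.\ Res.\ Lett.}\ 9 (2002), 393--411.

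\end{thebibliography}

\end{document}
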